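# Polarization over Non-Stationary Channels: Extremal Sequences and Exact Worst-Case Rates

Claude

*Autonomous unpublished manuscript*

## Abstract

Alsan and Telatar showed that Arıkan's construction polarizes every sequence of independent binary-input channels. Their theorem gives no speed sufficient for coding, and the later coding theorem of Mahdavifar changes the construction at every level. We determine the worst-case behavior of the unchanged construction, including the leading constants.

At block-length $N=2^n$, at most $(1+o(1))\binom n{\lfloor n/2\rfloor}$ synthetic channels remain mediocre, and this is best possible. Polar codes with successive cancellation decoding achieve the average symmetric capacity $I$. At a fixed error probability, their worst-case gap to $I$ is asymptotic to $c\,\varphi(\Phi^{-1}(I))/\sqrt n$, with an explicit $c\approx3.765$. At a fixed rate $R<I$, their worst-case error probability satisfies
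$$\ln\ln(1/P_e)\sim\tfrac14\big(\Phi^{-1}(I)-\Phi^{-1}(R)\big)\sqrt n\,\ln n .$$
Both statements come from one trade-off formula, whose converse holds for every decoder. Finally, we show that one random interleaver restores the known stationary scaling bounds. This lowers the bound on the non-stationary scaling exponent from $8.54$ to $4.714$, and from $7.34$ to $3.639$ for erasure channels.

**Key words:** Polar codes, channel polarization, non-stationary channels, extremal channels, gap to capacity, scaling exponent, Sperner theory.

## 1 Introduction

Arıkan's polar codes [1] achieve the symmetric capacity of a stationary binary-input discrete memoryless channel (B-DMC) with complexity $O(N\log N)$. Their error probability is roughly $2^{-\sqrt N}$ [2], and their gap to capacity decays as a power of $N$ [3]. It is natural to ask how much of this survives when the channel changes from one use to the next, in a way known to both terminals.

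The first answer appears in Alsan's thesis [4] and in her paper with Telatar [5]: for any sequence of B-DMCs, the fraction of synthetic channels with capacity in a fixed interval $[a,b]\subset(0,1)$ tends to zero. A martingale proof was given in [6]. Mahdavifar [7] pointed out that this does not yet give a coding theorem. By sorting the channels at each level and skipping some transforms, he obtained a gap $O(N^{-1/\mu})$ with $\mu\le8.54$ for symmetric channels and $\mu\le7.34$ for binary erasure channels (BECs). The recent source polarization theorem of Ozyilkan et al. [8] also permutes at every level. Shuval and Tal [9] recovered the stationary error exponent for particular shortening and puncturing patterns.

We treat arbitrary B-DMCs $W_1,\dots,W_N$, with $N=2^n$ and average symmetric capacity $\bar I=\frac1N\sum_tI(W_t)$. A *polar code* always means a code obtained from Arıkan's unchanged transform, with any information set and frozen values. We write $h$ for the binary entropy in bits, and $\Phi,\varphi$ for the standard normal distribution function and density.

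*The number of mediocre channels—* Our first result is the sharp quantitative form of the theorem of [4, 5].

**Theorem 1.** Let $0<a<b<1$. For any $W_1,\dots,W_N$, the number of synthetic channels with symmetric capacity in $[a,b]$ is at most
$$\binom n{\lfloor n/2\rfloor}+\frac{4N}{(n+1)\,a(1-b)} .$$
For every $n$, there are BECs for which this number equals $\binom n{\lfloor n/2\rfloor}\sim N\sqrt{2/(\pi n)}$.

*Rate against error probability—* Let
$$f(L)=1-h\Big(\tfrac12\big(1-\sqrt{1-e^{-2L}}\big)\Big)$$
be the capacity of the binary symmetric channel (BSC) with Bhattacharyya parameter $e^{-L}$. For a target error probability $\varepsilon\in(0,\frac12]$, put $T=\ln(N/\varepsilon)$ and $m=\lfloor n/2\rfloor$. Let $k\ge1$ be the smallest integer with $T\le\binom mk\ln n$, and define
$$\lambda=\frac T{\binom mk},\qquad \kappa=k+f(\lambda),\qquad R_n(I,\varepsilon)=\Phi\Big(\Phi^{-1}(I)-\frac{2\kappa}{\sqrt n}\Big).$$
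The following is our main result.

**Theorem 2.** Fix $K>0$ and a compact interval $J\subset(0,1)$. Let $n\to\infty$, with $\varepsilon=\varepsilon_n$ such that $k\le K\sqrt n$.

1. For any $W_1,\dots,W_N$ with $\bar I\in J$, some polar code has block error probability at most $\varepsilon$ under successive cancellation (SC) decoding and rate at least
$$R_n(\bar I,\varepsilon)-O\big(k^{3/2}\ln^2n\,/\,n\big)=R_n(\bar I,\varepsilon)-o(\kappa/\sqrt n).$$
2. For every $I\in J$, there are BSCs $W_1,\dots,W_N$ with $\bar I=I+O(n^{-1/2})$ over which every polar code with block error probability at most $\varepsilon$, under any decoder, has rate at most
$$R_n(\bar I,\varepsilon)+o(\kappa/\sqrt n).$$

Since $K$ is arbitrary, the theorem covers the whole range in which the rate stays bounded away from zero. We record its two ends. The worst case below is taken over a choice of $N$ channels for each $n$, subject to $\bar I\to I\in(0,1)$.

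**Corollary 3.** The following hold for the best polar code, under SC decoding and under maximum likelihood (ML) decoding.

1. At a fixed $\varepsilon\le\frac12$, the worst-case gap between $\bar I$ and the rate is
$$(c+o(1))\frac{\varphi(\Phi^{-1}(I))}{\sqrt n},\qquad c=4-2h\Big(\frac{4-\sqrt{15}}8\Big)\approx3.765 .$$
2. At a fixed rate $0<R<I$, the worst-case error probability satisfies
$$\ln\ln(1/P_e)=\big(\tfrac14+o(1)\big)\big(\Phi^{-1}(I)-\Phi^{-1}(R)\big)\sqrt n\,\ln n .$$

*Proof.* For fixed $\varepsilon$ and large $n$ we have $k=1$, and $\lambda\to\ln4$. Hence $2\kappa\to c$. If instead $\ln\ln(1/\varepsilon)=\beta\sqrt n\ln n$ with $\beta>0$ fixed, then $k\sim2\beta\sqrt n$ and $2\kappa/\sqrt n\to4\beta$. Apply Theorem 2 in each case. ∎

*Communication with one interleaver—* The slow rates above are caused by the order of the channels, and one random permutation removes the obstruction.

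**Theorem 4.** Fix $\varepsilon\in(0,1)$. For any $W_1,\dots,W_N$, there is a polar code of rate at least $\bar I-c_\varepsilon N^{-1/4.714}$ whose SC error probability, averaged over a uniformly random permutation of the code bits, is at most $\varepsilon$. The constant $c_\varepsilon$ depends only on $\varepsilon$. For BECs, $4.714$ can be replaced by $3.639$.

These exponents are the stationary ones of [3]. What we add is the reduction to the stationary case.

Section 2 collects the tools. Section 3 proves Theorem 1. Section 4 proves the central inequality, from which Section 5 derives the direct part of Theorem 2. Sections 6 and 7 treat the converse and the interleaver.

## 2 The Polar Transform on the Boolean Cube

Let $Z(W)$ be the Bhattacharyya parameter and put $L(W)=\ln(1/Z(W))\in[0,\infty]$. We write $V\preceq W$ if $V$ is degraded with respect to $W$. A channel of capacity zero is called *useless*.

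We may assume that all channels are symmetric. Indeed, adding to each input an independent uniform bit known to the receiver makes the channels symmetric, and changes neither $I$ nor $Z$ of any synthetic channel. A symmetric channel is equivalent to a BSC with a random crossover probability known to the receiver.

The polar transform maps independent channels $A_1,A_2$ to $A^-,A^+$. It preserves degradation, and $A^-\preceq A_i\preceq A^+$. With $z_i=Z(A_i)$, we have the standard relations [1, 7, 10]
$$I(A^-)+I(A^+)=I(A_1)+I(A_2),\qquad Z(A^+)=z_1z_2,\tag{1}$$
$$Z(A^-)\le z_1+z_2-z_1z_2,\qquad 1-Z(A^-)^2\le(1-z_1^2)(1-z_2^2).\tag{2}$$

We index positions by subsets $x\subseteq[n]=\{1,\dots,n\}$, setting $W_0(x)=W_t$ for $t=1+\sum_{j\in x}2^{j-1}$. For $j\notin x$, write $x+j$ for $x\cup\{j\}$. Level $j$ of the construction acts on each pair
$$(A_1,A_2)=\big(W_{j-1}(x),W_{j-1}(x+j)\big)$$
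and returns $W_j(x)=A^-$ and $W_j(x+j)=A^+$. The parameters of $W_j(x)$ are denoted by $I_j(x),Z_j(x),L_j(x)$.

Level $j$ orders the two ends of each edge in direction $j$, and later levels preserve this order. Therefore
$$x\subseteq y\quad\Longrightarrow\quad W_n(x)\preceq W_n(y).\tag{3}$$

The generator row indexed by $y$ is the indicator of $\{x:x\subseteq y\}$. For an information set $\mathcal A$, the SC error probability averaged over the frozen values is at most $\sum_{y\in\mathcal A}Z_n(y)$. The proof of this in [1] does not use stationarity.

**Lemma 5.** The function $f$ is increasing and concave, and every channel satisfies
$$1-Z\le I\le f(L)\le1-Z^2\le2L .$$

*Proof.* Parametrize the BSC by $Z=1/\cosh\theta$. Its capacity has derivative $2\theta/(\ln2\,\sinh2\theta)$ with respect to $L$, and $-\theta/(\ln2\,\sinh\theta)$ with respect to $Z$. Since $\theta/\sinh\theta$ decreases, the capacity is concave both in $L$ and in $Z$. Concavity in $Z$ gives the first two inequalities for every mixture of BSCs. The third is $h(p)\ge4p(1-p)$, and the fourth is $1-e^{-2L}\le2L$. ∎

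The next lemma applies the second moment idea of [4, 5] to powers of $Z$.

**Lemma 6.** For $0<p\le1$, let $a(W)=1-Z(W)^p$, $a_i=a(A_i)$ and $\Delta_p=a_1a_2(1-a_1)(1-a_2)$. Then
$$a(A^-)\ge a_1a_2,\qquad (a_1a_2)^2+a(A^+)^2=a_1^2+a_2^2+2\Delta_p.\tag{4}$$
Consequently, the sum of $\Delta_p$ over all pairs combined at all $n$ levels is at most $N/2$.

*Proof.* Concavity of $z^p$ gives $(z_1+z_2-z_1z_2)^p+(z_1z_2)^p\le z_1^p+z_2^p$. With (2), this proves the inequality. The identity follows from $a(A^+)=a_1+a_2-a_1a_2$. Each transform thus raises $\sum_xa(W_j(x))^2$ by at least $2\Delta_p$, and this sum stays in $[0,N]$. ∎

## 3 Counting the Mediocre Channels

We first show that mediocre channels are rarely neighbors in the cube.

**Lemma 7.** $\displaystyle\sum_{i=1}^n\sum_{x\not\ni i}\big(1-Z_n(x)^2\big)\,Z_n(x+i)\le2N.$

*Proof.* Let $E_{i,j}=\sum_{x\not\ni i}(1-Z_j(x)^2)Z_j(x+i)$. By (1) and (2), a pair combined at level $i$ contributes at most $(1-z_1^2)(1-z_2^2)z_1z_2\le4\Delta_1$ to $E_{i,i}$. Lemma 6 gives $\sum_iE_{i,i}\le2N$.

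It remains to show that $E_{i,j}\le E_{i,j-1}$ for $j>i$. Level $j$ combines the edges of direction $i$ in parallel pairs. For such a pair, let $\alpha_1,\alpha_2$ be the values of $1-Z^2$ at the lower ends, and $\beta_1,\beta_2$ the values of $Z$ at the upper ends. After the transform, their contribution is at most
$$\begin{aligned}&\alpha_1\alpha_2(\beta_1+\beta_2-\beta_1\beta_2)+(\alpha_1+\alpha_2-\alpha_1\alpha_2)\beta_1\beta_2\\&\quad=\alpha_1\beta_1\big[1-(1-\alpha_2)(1-\beta_2)\big]+\alpha_2\beta_2\big[1-(1-\alpha_1)(1-\beta_1)\big].\end{aligned}$$
This is at most their previous contribution $\alpha_1\beta_1+\alpha_2\beta_2$. ∎

*Proof of Theorem 1.* Let $\mathcal M=\{x:I_n(x)\in[a,b]\}$. By Lemmas 5 and 7, at most $2N/(a(1-b))$ edges have both ends in $\mathcal M$.

We finish with a familiar argument from Sperner theory; see [11]. Partition the cube into $\binom n{\lfloor n/2\rfloor}$ symmetric chains [12], and permute the coordinates uniformly at random. An edge between layers $s$ and $s+1$ then belongs to a chain with probability
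$$\frac{\min\{\binom ns,\binom n{s+1}\}}{(n-s)\binom ns}=\frac1{\max\{n-s,s+1\}}\le\frac2{n+1}.$$
By (3), $\mathcal M$ meets each chain in an interval. So $|\mathcal M|$ is at most the number of chains plus the number of chain edges inside $\mathcal M$. Taking expectations gives the bound.

For sharpness, let $W_0(x)$ be useless for $|x|<\lfloor n/2\rfloor$, a BEC of capacity $(a+b)/2$ for $|x|=\lfloor n/2\rfloor$, and perfect otherwise. In every pair, $A_1$ is useless or $A_2$ is perfect. Each level therefore leaves all the channels unchanged up to equivalence. ∎

*Remark.* A single infinite sequence is asymptotically extremal for infinitely many $n$. Take $n_i\ge2^{n_{i-1}}$ with $n_1$ large, and use the example for $n_i$ at the times $2^{n_{i-1}}<t\le2^{n_i}$. This upgrades at most $n_i$ useless channels of that example. No synthetic capacity decreases, and their total increase is at most $n_i$. So only $O(n_i)$ of them leave $[a,b]$.

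## 4 Sharing Out the Reliability of a Synthetic Channel

For coding we need to know how quickly $L_n$ grows above the mediocre channels. The next proposition divides $L_n(y)$ into shares, one for each $x\subseteq y$. For a typical $x$ near $y$, the share is large enough to account for nearly all the capacity of $W_n(x)$. This can be viewed as a noisy analogue of the footprint bound for evaluation codes [13].

Let $X$ be a uniform subset of $[n]$. Mark each element outside $X$ independently with probability $\rho$, and let $\mathbf D$ be the set of marked elements.

**Proposition 8.** Let $n\ge3$. There are nonnegative numbers $\sigma(x,y)$ and $d(x,y)$, for $x\subseteq y$, such that
$$\sum_{x\subseteq y}\sigma(x,y)\le L_n(y),\qquad I_n(x)\le f(\sigma(x,y))+d(x,y).\tag{5}$$
Moreover, for all $1/n\le\rho\le1/(10\ln n)$,
$$\mathbb E\,d(X,X\cup\mathbf D)=O(\rho\ln^2n),\tag{6}$$
with an absolute implied constant.

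*Proof.* Put $\omega=\ln n$, $\Lambda(V)=\min\{L(V),\omega\}$ and $B(L)=\max\{L-\omega,0\}$. For $j\notin y$, let $\ell\le\ell'$ be the two numbers $L_{j-1}(y)$ and $L_{j-1}(y+j)$. When $\ell<\infty$, (2) gives
$$0\le\ell-L_j(y)\le\ln(1+e^{\ell-\ell'})\le e^{\ell-\ell'}.\tag{7}$$
Define $q_j(y)=1-B(L_j(y))/B(\ell)$ if $\omega<\ell<\infty$, and $q_j(y)=0$ otherwise.

*Step 1: Auxiliary channels.* We define random channels $V_j(x,D)$ for $D\subseteq[j]\setminus x$, starting from $V_0(x,\emptyset)=W_0(x)$. For $j\notin x$ and $D\subseteq[j-1]\setminus x$, put
$$A_1=V_{j-1}(x,D),\qquad A_2=V_{j-1}(x+j,D),\qquad y=x\cup D.$$
Let $\mathcal C$ be the event that $L(A_1)<\omega$ and $L(A_2)<\omega$. The rules are:

- $V_j(x+j,D)=A^+$.
- $V_j(x,D+j)$ is useless on $\mathcal C$, and equals $A^-$ otherwise.
- $V_j(x,D)=A^-$, except that when $D\ne\emptyset$ it is replaced by a useless channel with probability $q_j(y)$.

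The replacements in the last rule use independent coins, also independent of $(X,\mathbf D)$. By induction, $V_j(x,\emptyset)=W_j(x)$ and $V_j(x,D)\preceq W_j(x)$. Set
$$\sigma(x,y)=\mathbb E\,\Lambda\big(V_n(x,y\setminus x)\big),\qquad d(x,y)=I_n(x)-\mathbb E\,I\big(V_n(x,y\setminus x)\big)+\frac1n .$$
Both are nonnegative. Lemma 5 gives $f(\omega)\ge1-1/n$, so $I(V)\le f(\Lambda(V))+1/n$ for every $V$. Jensen's inequality now proves the second part of (5).

*Step 2: The sum of the shares.* We claim that
$$S_j(y):=\sum_{\emptyset\ne D\subseteq y\cap[j]}\mathbb E\,\Lambda\big(V_j(y\setminus D,D)\big)\le B(L_j(y)).\tag{8}$$
Equivalently, the sum including $D=\emptyset$ is at most $L_j(y)$. For $j=n$, this is the first part of (5).

The claim is trivial for $j=0$. Assume it at level $j-1$, and let $j\notin y$. Since $\Lambda(A^-)\le\min_i\Lambda(A_i)$,
$$S_j(y)\le(1-q_j(y))\min\{S_{j-1}(y),S_{j-1}(y+j)\}\le(1-q_j(y))B(\ell)=B(L_j(y)).$$
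For the index $y+j$, observe that
$$\Lambda(V_j(x+j,D))+\Lambda(V_j(x,D+j))\le\Lambda(A_1)+\Lambda(A_2).$$
On $\mathcal C$, the second term on the left vanishes and (1) applies. Off $\mathcal C$, the right side equals $\omega+\min_i\Lambda(A_i)$, which bounds the left side term by term.

Take expectations and sum over all $D\subseteq y\cap[j-1]$. The full sum for $y+j$ is then at most $L_{j-1}(y)+L_{j-1}(y+j)=L_j(y+j)$. This proves (8).

*Step 3: Following one auxiliary channel.* Let $U_j=V_j(X,\mathbf D\cap[j])$. At level $j$, condition on $x=X\setminus\{j\}$, on $D=\mathbf D\cap[j-1]$, and on the coins of the earlier levels. This fixes $A_1,A_2,y$, and $U_{j-1}$ equals $A_1$ or $A_2$ with equal probability. The channel $U_j$ is $A^+$ with probability $\frac12$, is $A^-$ with probability $\frac{1-\pi}2$, and is replaced by a useless channel with probability $\frac\pi2$, where
$$\pi\le\rho\,1_{\mathcal C}+q_j(y)\,1_{D\ne\emptyset}.$$
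Hence (1) gives
$$\bar I-\mathbb E\,I(U_n)=\tfrac12\sum_j\mathbb E\big[\pi\,I(A^-)\big].\tag{9}$$
We bound the two kinds of replacement in turn.

*Step 4: Replacements made by the coins.* Define
$$\Gamma=\sum_j\mathbb E\Big[q_j(y)\,1_{D\ne\emptyset}\min\{1,\Lambda(A_1),\Lambda(A_2)\}\Big].$$
If $\ell\ge n^2$, then (7) gives $q_j(y)=O(n^{-2})$. Such pairs $(j,y)$ contribute $O(1/n)$ in total.

Now fix $(j,y)$ with $\omega<\ell<n^2$. Each particular value of $(x,D)$ with $D\ne\emptyset$ has probability at most $2\rho/N$. By (8) and (7), the contribution of $(j,y)$ is at most
$$\frac{2\rho}Nq_j(y)B(\ell)\le\frac{2\rho}N\big(\ell-L_j(y)\big)\le\frac{2\rho}Ne^{\ell-\ell'}.$$
Choose $p\in\{1,\frac12,\frac14,\dots\}$ with $1\le p\ell<2$. For the pair $W_{j-1}(y),W_{j-1}(y+j)$ we have
$$\Delta_p\ge(1-e^{-1})^2e^{-4}\,e^{\ell-\ell'}.$$
Only $O(\ln n)$ values of $p$ occur. Applying Lemma 6 to each of them yields
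$$\Gamma=O(\rho\ln n),\quad\text{and in particular}\quad\Gamma=O(1).\tag{10}$$

*Step 5: Replacements made on $\mathcal C$.* Use (4) with $p=1/\omega$. Under the conditioning of Step 3, the expected value of $a(U_j)^2-a(U_{j-1})^2$ is at least $\Delta_p-\frac\pi2a_1^2a_2^2$.

On $\mathcal C$ we have $\Delta_p\ge e^{-2}a_1a_2$. In all cases,
$$a_1^2a_2^2\le a_1a_2\le\min\{1,\Lambda(A_1),\Lambda(A_2)\}.$$
Summing over the levels gives
$$1\ge\Big(e^{-2}-\frac\rho2\Big)\sum_j\mathbb E[a_1a_21_{\mathcal C}]-\frac\Gamma2 .$$
Thus $\sum_j\mathbb E[a_1a_21_{\mathcal C}]=O(1)$.

On $\mathcal C$ we also have $a_i\ge L(A_i)/(2\omega)$. Lemma 5 and (2) then give
$$I(A^-)\le4L(A_1)L(A_2)\le16\,\omega^2a_1a_2 .$$
In all cases, $I(A^-)\le2\min\{1,\Lambda(A_1),\Lambda(A_2)\}$. So (9) is at most $O(\rho\omega^2)+\Gamma$. Since $\mathbb E\,d(X,X\cup\mathbf D)=\bar I-\mathbb E\,I(U_n)+1/n$, (10) completes the proof of (6). ∎

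## 5 Achievable Rates

In this section and the next, $n$ is large and implied constants depend only on $K$ and $J$. Put
$$w_s=2^{-n}\binom ns,\qquad Q(t)=\sum_{s>t}w_s,\qquad u_t=\frac{n-2t-1}{\sqrt n}.$$
The normal approximation to the symmetric binomial law with continuity correction [14] states that $Q(t)=\Phi(u_t)+O(1/n)$, uniformly over the integers $t$. Interpolating between $t$ and $t-1$ gives
$$Q(t)+\theta w_t=\Phi\big(u_t+2\theta/\sqrt n\big)+O(1/n),\qquad0\le\theta\le1.\tag{11}$$
A comparison factor by factor also gives
$$\binom tk\Big/\binom mk=\exp\big(O(k|t-m|/n)\big),\qquad|t-m|\le n/8.\tag{12}$$

*Proof of Theorem 2, part 1.* Take $\mathcal A=\{y:L_n(y)\ge T\}$. For suitable frozen values, the error probability is at most $Ne^{-T}=\varepsilon$.

Let $x_0\subset x_1\subset\dots\subset x_n$ be a uniformly random maximal chain. Let $\tau$ be the largest $s$ with $x_s\notin\mathcal A$, or $-1$ if there is none. By (3), the rate of the code is $R=\mathbb E\,Q(\tau)$.

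Let $\mathcal S=\{s:|s-n/2|\le\sqrt{n\ln n}\}$. By Hoeffding's inequality, $\sum_{s\notin\mathcal S}w_s\le2n^{-2}$. For $r\in\{k,k+1\}$, apply (6) with $\rho=2r/n$. Given $|X|=s\in\mathcal S$, the variable $|\mathbf D|$ is binomial with mean $r+o(\sqrt r)$. By Stirling's formula it equals $r$ with probability $\Omega(r^{-1/2})$. On that event, $(X,X\cup\mathbf D)$ has the law of $(x_s,x_{s+r})$. Since $d\ge0$,
$$\sum_{s\in\mathcal S}w_s\,\mathbb E\,d(x_s,x_{s+r})=O(e_n),\qquad e_n:=\frac{k^{3/2}\ln^2n}n.\tag{13}$$

Given $x_{s+r},\dots,x_n$, the set $x_s$ is uniform among the $\binom{s+r}r$ subsets of $x_{s+r}$ of size $s$. If $x_{s+r}\notin\mathcal A$, then (5) and the concavity of $f$ imply
$$\mathbb E\big[f(\sigma(x_s,x_{s+r}))\mid x_{s+r},\dots,x_n\big]\le f\Big(T\Big/\binom{s+r}r\Big).$$
We use $r=k$ on the event $\{\tau=s+k\}$ and $r=k+1$ on $\{\tau>s+k\}$. Each event is determined by the corresponding conditioning. On the remaining event we use $I_n\le1$. For $s\in\mathcal S$, this gives
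$$\begin{aligned}\mathbb E\,I_n(x_s)\le{}&\Pr(\tau<s+k)+f\Big(T\Big/\binom{s+k}k\Big)\Pr(\tau=s+k)\\&+2T\Big/\binom{s+k+1}{k+1}+\sum_{r=k}^{k+1}\mathbb E\,d(x_s,x_{s+r}).\end{aligned}\tag{14}$$

Multiply (14) by $w_s$ and sum over $s\in\mathcal S$. Two terms need an estimate.

- Concavity and $0\le f\le1$ give $f(\lambda e^v)\le f(\lambda)+v$ for $v\ge0$. By (12), the value of $f$ in (14) is at most $f(\lambda)+O(k\sqrt{\ln n/n})$. Since $w_s\le n^{-1/2}$ and the events $\{\tau=s+k\}$ are disjoint, the excess contributes $O(k\sqrt{\ln n}/n)$.
- By (12) and $\lambda\le\ln n$, the third term is $O(k\ln n/n)\exp\big(O(|s-m|/\sqrt n)\big)$. Its weighted sum is $O(k\ln n/n)$.

Together with (13) and (11), these estimates show that
$$\bar I\le\mathbb E\big[Q(\tau-k)+f(\lambda)w_{\tau-k}\big]+O(e_n)=\mathbb E\,\Phi(u_\tau+\gamma)+O(e_n),$$
where $\gamma=2\kappa/\sqrt n$.

The function $G(v)=\Phi(\Phi^{-1}(v)+\gamma)$ is concave, because its derivative $\exp(-\gamma\Phi^{-1}(v)-\gamma^2/2)$ decreases. Hence $\bar I-O(e_n)\le G(\mathbb E\,\Phi(u_\tau))$. We also have $\mathbb E\,\Phi(u_\tau)=R+O(1/n)$. Since $\gamma$ is bounded, $G^{-1}$ is uniformly Lipschitz near $J$. Therefore
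$$R\ge G^{-1}(\bar I)-O(e_n)=R_n(\bar I,\varepsilon)-O(e_n).\qquad∎$$

## 6 Extremal Sequences

Three BSCs, arranged according to the Hamming weight of the position, suffice for the converse.

*Proof of Theorem 2, part 2.* Let $\eta=C_1k\ln n/\sqrt n$, with a large constant $C_1$ chosen below, and put
$$(r,\lambda')=\begin{cases}(k,\ \lambda-\eta)&\text{if }\lambda>\eta,\\ (k-1,\ \sqrt{\ln n})&\text{if }\lambda\le\eta.\end{cases}$$
By Lemma 5, $f$ is $2$-Lipschitz and $f(L)\ge1-e^{-L}$. So in both cases
$$r+f(\lambda')\ge\kappa-2\eta-e^{-\sqrt{\ln n}}=\kappa-o(\kappa).\tag{15}$$

Choose $s=m+O(\sqrt n)$ with $Q(s)=I+O(n^{-1/2})$. Define $p<\frac12$ by $2\sqrt{p(1-p)}=e^{-\lambda'}$. Since $\lambda'\le\ln n$, we have $p\ge1/(4n^2)$. Take
$$W_0(x)=\begin{cases}\mathrm{BSC}(1/2)&\text{if }|x|<s,\\ \mathrm{BSC}(p)&\text{if }|x|=s,\\ \mathrm{BSC}(1/n)&\text{if }|x|>s.\end{cases}$$
By (11),
$$\bar I=\Phi\big(u_s+2f(\lambda')/\sqrt n\big)+O(\ln n/n).\tag{16}$$

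Let $\mathcal A$ be the information set of a code with ML error probability at most $\varepsilon$. A row $y$ with $|y|<s$ is supported on useless channels. Two such rows would force an error probability of at least $3/4$, so $\mathcal A$ contains at most one. We show that $\mathcal A$ contains fewer than $N/n$ rows with $s\le|y|\le s+r$.

For such a row, let $E_y$ be the event that the noise flips every position $x\subseteq y$ with $|x|>s$, and more than half of the positions $x\subseteq y$ with $|x|=s$. On $E_y$, adding row $y$ to the transmitted word gives a strictly more likely codeword. The ML decoder then fails.

The number of positions of the second kind is at most $M=\binom{s+r}r$. The number of the first kind is at most $M'=\sum_{i<r}\binom{s+r}i=O(kM/n)$. Keeping only the smallest strict majority, we obtain
$$\Pr(E_y)\ge n^{-M'}\,\frac{p\,e^{-\lambda'M}}{2(M+1)}.$$

Suppose that $\mathcal A$ contains at least $N/n$ such rows. A greedy choice gives at least $N/(n(n+1)^{2r})$ of them whose indices are at pairwise Hamming distance greater than $2r$. Their events involve disjoint positions and are therefore independent. The sum of their probabilities is at least $Ne^{-\Theta}$, where
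$$\Theta=\lambda'M+O(kM\ln n/n)+O(k\ln n).$$

We check that $\Theta\le T-1$ in both cases.

- If $\lambda>\eta$, then (12) gives $M=\binom mk(1+O(k/\sqrt n))$. As $\binom mk\ge m$,
$$\Theta\le\binom mk\Big(\lambda-\eta+O(k\ln n/\sqrt n)\Big).$$
The implied constant does not depend on $C_1$, so a sufficiently large $C_1$ gives $\Theta\le T-1$.
- If $\lambda\le\eta$, then the minimality of $k$ gives $M=O\big(\binom m{k-1}\big)=O(T/\ln n)$. Since $T\ge n\ln2$, we get $\Theta=o(T)$.

The error probability is thus at least $1-\exp(-Ne^{1-T})=1-\exp(-e\varepsilon)$. This exceeds $\varepsilon$ on $(0,\frac12]$, a contradiction.

Consequently the rate is at most
$$Q(s+r)+\frac1n+\frac1N=\Phi\big(u_s-2r/\sqrt n\big)+O(1/n).$$
By (15) and (16), this is at most $R_n(\bar I,\varepsilon)+o(\kappa/\sqrt n)$. ∎

## 7 Robustness through Interleaving

Hong, Hui and Marić [15] analyze random puncturing by comparison with a stationary channel that has additional erasures. We make a comparison of this kind for arbitrary channels, uniformly in their output alphabets. Write $Z_n^\Pi(y)$ for the synthetic parameters after the channels are permuted by a uniformly random permutation $\Pi$.

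**Proposition 9.** For any $W_1,\dots,W_N$ and $0<\delta<1$, there is a symmetric B-DMC $W^*$ with $I(W^*)\ge\bar I-\delta$ whose stationary synthetic parameters $Z_n^*(y)$ satisfy
$$\mathbb E\,Z_n^\Pi(y)\le Z_n^*(y)+2Ne^{-N\delta^2/2}\qquad\text{for every }y.$$
If all the $W_t$ are BECs, so is $W^*$.

*Proof.* Represent $W_t$ as a BSC with a random crossover probability $P_t\in[0,\frac12]$ known to the receiver. Let $F$ be the average of the distribution functions of the $P_t$. Let $W^*$ have crossover distribution function $\max\{F-\delta,0\}$ on $[0,\frac12)$, with the remaining mass at $\frac12$. At most a mass $\delta$ has been moved, so $I(W^*)\ge\bar I-\delta$. For BECs, all the mass lies on $\{0,\frac12\}$.

Draw $P_1^*,\dots,P_N^*$ independently from this law, and write $P_{(i)},P^*_{(i)}$ for the increasing order statistics. Let $v_i$ be the smallest $v\in[0,\frac12]$ with $F(v)\ge i/N+\delta/2$, or $\frac12$ if there is none.

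The event $P_{(i)}>v_i$ is either impossible, or requires a sum of $N$ independent indicators with mean at least $i+N\delta/2$ to be less than $i$. The event $P_{(i)}^*<v_i$ is either impossible, or requires such a sum with mean at most $i-N\delta/2$ to reach $i$. By Hoeffding's inequality, $P_{(i)}\le P_{(i)}^*$ for all $i$, except with probability at most $2Ne^{-N\delta^2/2}$.

Apply one independent uniform permutation to both sorted lists. The results have the laws of the crossover sequences of the interleaved system and of the stationary system, respectively. Outside the exceptional event, the first sequence is no larger than the second in any position. Finally, each synthetic Bhattacharyya parameter is the expectation of its value given the crossover sequence. That value lies in $[0,1]$ and, by degradation, is nondecreasing in every crossover probability. ∎

*Proof of Theorem 4.* We use the following result of Mondelli, Hassani and Urbanke [3, Theorems 1 and 2 and the proof of Theorem 1]. For any symmetric B-DMC $W^*$, the fraction of indices with $Z_n^*(y)\le\varepsilon/(2N)$ is at least $I(W^*)-c'_\varepsilon N^{-1/\mu}$. Here $c'_\varepsilon$ does not depend on the channel, and one may take $\mu=4.714$, or $\mu=3.639$ for a BEC.

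Apply Proposition 9 with $\delta=N^{-1/3}$, and take these indices as the information set. The rate is at least $\bar I-N^{-1/3}-c'_\varepsilon N^{-1/\mu}$. For suitable frozen values, the average error probability is at most
$$\varepsilon/2+2N^2e^{-N^{1/3}/2},$$
which is at most $\varepsilon$ for large $N$. Enlarging $c_\varepsilon$ covers the remaining block-lengths. ∎

## Bibliography

[1] E. Arıkan. Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels. *IEEE Trans. Inf. Theory*, 55(7):3051–3073, 2009.

[2] E. Arıkan and E. Telatar. On the rate of channel polarization. In *Proc. IEEE Int. Symp. Inf. Theory*, pages 1493–1495, 2009.

[3] M. Mondelli, S. H. Hassani, and R. Urbanke. Unified scaling of polar codes: Error exponent, scaling exponent, moderate deviations, and error floors. *IEEE Trans. Inf. Theory*, 62(12):6698–6712, 2016.

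[4] M. Alsan. *Re-proving Channel Polarization Theorems: An Extremality and Robustness Analysis*. PhD thesis, EPFL, 2014. arXiv:1412.4261.

[5] M. Alsan and E. Telatar. A simple proof of polarization and polarization for non-stationary memoryless channels. *IEEE Trans. Inf. Theory*, 62(9):4873–4878, 2016.

[6] Y. Zhao, H. Chi, S. Xu, L. Wu, and Y. Fan. A proof of non-stationary channel polarization. arXiv:1812.00160.

[7] H. Mahdavifar. Polar coding for non-stationary channels. *IEEE Trans. Inf. Theory*, 66(11), 2020. arXiv:1611.04203.

[8] E. Ozyilkan, S. M. Sriramu, E. Erkip, A. B. Wagner, and J. Ballé. SoftBinary coding: A new information-theoretic neural compression paradigm. arXiv:2606.29578, 2026.

[9] B. Shuval and I. Tal. Strong polarization for shortened and punctured polar codes. arXiv:2401.16833, 2024.

[10] S. B. Korada. *Polar Codes for Channel and Source Coding*. PhD thesis, EPFL, 2009.

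[11] A. P. Dove, J. R. Griggs, R. J. Kang, and J.-S. Sereni. Supersaturation in the Boolean lattice. *Integers*, 14A, 2014.

[12] B. Bollobás. *Combinatorics*. Cambridge University Press, 1986.

[13] O. Geil and T. Høholdt. Footprints or generalized Bezout's theorem. *IEEE Trans. Inf. Theory*, 46(2):635–641, 2000.

[14] J. V. Uspensky. *Introduction to Mathematical Probability*, Chapter VII. McGraw-Hill, 1937.

[15] S.-N. Hong, D. Hui, and I. Marić. Capacity-achieving rate-compatible polar codes. arXiv:1510.01776, 2015.
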